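# Quantum Approximate Optimization of the Long-Range Ising Model to Any Accuracy at Size-Independent Depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Trapped-ion experiments have shown that the Quantum Approximate Optimization Algorithm (QAOA) gives a good estimate of the ground state energy of the long-range transverse-field Ising chain. Accompanying numerics suggested that $\mathrm{poly}(N,1/\epsilon)$ layers reach accuracy $\epsilon$ on $N$ qubits. Here we prove that the dependence on $N$ can be removed altogether. For every power-law exponent, every transverse field and every $\epsilon>0$, one finite list of angles achieves performance $1-\epsilon$ on all sufficiently long chains. The circuit uses only the native Ising interaction and a uniform field, starts from the optically pumped state, and needs no assumption on the spectral gap. The result follows from a complete description of what these two controls can prepare: for exponents $\alpha>1$, they locally approximate every translation- and reflection-invariant state. We give no useful bound on how the depth grows with $1/\epsilon$.

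---

Analog quantum simulators offer many qubits but few controls. Their usefulness for state preparation depends on how the preparation time grows with the number of qubits $N$. For adiabatic ramps, the standard guarantees involve the spectral gap, which closes at a critical point and is rarely known rigorously.

The QAOA [1] replaces the ramp with alternating evolutions under a cost Hamiltonian and a mixer. Pagano *et al.* [2] ran it on the long-range transverse-field Ising chain with up to 40 ions. They measured a normalized performance near 94% and saw little dependence on $N$. From numerics with at most 20 spins and five layers, they extrapolated that any accuracy $\epsilon$ is reachable with $\mathrm{poly}(N,1/\epsilon)$ layers. Later numerical work transfers optimized parameters between sizes in circuits with a tunable interaction range [3]. To our knowledge, no guarantee of arbitrary accuracy at size-independent depth has been proved for this model.

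Rigorous results are available in other settings. The nearest-neighbour chain maps to free fermions [4, 5], and $N/2$ layers prepare its ground state [6]. General reachability theorems apply at fixed $N$ [7]. For the Sherrington–Kirkpatrick model, size-independent angles were recently shown to approach the ground state energy, also without a bound on the depth [8]. Global pulses can perform universal computation [9–13], but these schemes rely on chain ends, several species or local fields, and their cost grows with the register. A size-independent preparation of Néel order [14] uses a staggered detuning.

In this work, we prove size-independent convergence for the uniform chain with untruncated couplings,

$$
H=\underbrace{\sum_{i<j}\frac{\sigma_i^x\sigma_j^x}{|i-j|^{\alpha}}}_{H_A}+B\underbrace{\sum_i\sigma_i^y}_{H_B},\tag{1}
$$

in units of the nearest-neighbour coupling. A *schedule* is a finite list of real angles, of either sign. It prepares

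$$
|\vec\beta,\vec\gamma\rangle=e^{-i\beta_pH_B}e^{-i\gamma_pH_A}\cdots e^{-i\beta_1H_B}e^{-i\gamma_1H_A}|\psi_0\rangle .\tag{2}
$$

We take $|\psi_0\rangle=|\!\downarrow_z\rangle^{\otimes N}$, the state left by optical pumping. This differs from Ref. [2], where a preparation pulse first rotates the spins to $|\!\uparrow_y\rangle^{\otimes N}$. We return to that choice below. We use the same performance measure,

$$
\eta=\frac{\langle\vec\beta,\vec\gamma|H|\vec\beta,\vec\gamma\rangle-E_{max}}{E_{gs}-E_{max}},\tag{3}
$$

where $E_{gs}$ and $E_{max}$ are the lowest and highest eigenvalues of $H$.

*Reachable States -* Far from the ends of a long chain, the state (2) is invariant under translations and reflection. These symmetries are the only restriction.

**Theorem 1.** *Let $\alpha>1$, and let $\omega$ be any translation- and reflection-invariant state of the infinite chain. For every $r$ and $\epsilon>0$ there are a schedule and a distance $n_*$ with the following property. For every $N$, on any $r$ consecutive sites at least $n_*$ from the ends, the reduced state of $|\vec\beta,\vec\gamma\rangle$ is within trace distance $\epsilon$ of that of $\omega$.*

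The state $\omega$ may be critical, ordered or mixed. No finite set of translation-invariant interactions generates all translation-invariant spin Hamiltonians [15]. This does not conflict with Theorem 1, which concerns states up to a local error.

The proof (see Supplementary) has three stages.

1. The controls are combined into pulses that flip a spin only if its local field lies in a chosen window.
2. These pulses nucleate well-separated seeds and grow each seed into a periodic pattern of flipped spins.
3. The pattern supplies an effective field gradient. This lets the global controls address individual sites in each period and write the target state block by block.

Frequency-selective control of a spin chain goes back to Lloyd [9]. Creating pointers at random positions by translation-invariant operations is due to Vollbrecht and Cirac [16], who used designed nearest-neighbour gates on multilevel systems. Here there is one fixed interaction, and its tail gives the local fields a continuous spectrum when $\alpha$ is near 1. We handle this by keeping the effective dynamics inside exactly invariant sets of configurations, on which the relevant frequencies are separated.

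*Quantum Hamiltonian Optimization -* Theorem 1 gives the energy guarantee.

**Theorem 2.** *For every $\alpha>0$, every real $B$ and every $\epsilon>0$, there are a schedule and a size $N_0$ such that $\eta\ge1-\epsilon$ for all $N\ge N_0$.*

*Proof.* Let $\alpha>1$ and $e_*=\liminf_N E_{gs}/N$. Average finite-chain ground states over positions and under reflection, and take a limit along a subsequence that attains $e_*$. This gives an invariant state $\omega$ with energy per site $e_*$. The couplings are summable, so Theorem 1 with large $r$ and small error yields a schedule with $\langle H\rangle-E_{gs}\le\epsilon N/2$ for all large $N$. Since $E_{gs}\le0$ and $E_{max}\ge N-1$, the claim follows.

For $\alpha\le1$ the claim reflects only the normalization of $\eta$. The couplings, extended linearly to distance zero, form a convex sequence decreasing to zero. They are therefore positive definite, so $E_{gs}\ge-O(N)$. On the other hand $E_{max}/N\to\infty$. The initial state has energy $O(N)$ and already gives $\eta\to1$. ∎

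Thus the number of layers, the runtime $\sum_k(|\beta_k|+|\gamma_k|)$ and the angles themselves are independent of $N$. This includes the critical field at $\alpha=1.1$, the case studied numerically in Ref. [2]. For faster decay, the preparation pulse of that experiment can be kept.

**Theorem 3.** *For $\alpha\ge2.2$, Theorem 2 also holds with $|\psi_0\rangle=|\!\uparrow_y\rangle^{\otimes N}$. So does Theorem 1, for every $\omega$ that is also invariant under the global spin flip $\prod_i\sigma_i^y$.*

*Combinatorial Optimization -* At $B=0$, a measurement in the $x$ basis returns a bit string with its own value of $\eta$. Apply Theorem 2 with accuracy $\epsilon^2$. By Markov's inequality, a single shot then has performance at least $1-\epsilon$ with probability at least $1-\epsilon$, on every sufficiently long chain.

These results show that individual addressing is not needed to reach any fixed accuracy in energy per site, or in any local observable, in a time independent of the chain length. They do not control the overlap with the ground state. The construction also involves nested limits and gives no practical depth. Whether the depth can be polynomial in $1/\epsilon$ remains open, as does the extension of Theorem 3 to $1<\alpha<2.2$.

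# Supplementary material

## Pulse sequences in the thermodynamic limit

Throughout, $\alpha>1$, $J(r)=r^{-\alpha}$ and $\zeta=\sum_{r\ge1}J(r)$. We relabel the axes as $Z=\sigma^x$, $X=\sigma^y$, $Y=\sigma^z$, so that $H_A=\sum_{i<j}J_{ij}Z_iZ_j$ and $H_B=\sum_iX_i$. Up and down now refer to $Z$.

A configuration $s=(s_i)$, with $s_i=\pm1$, is identified with its set of down spins. We write $s^k$ for $s$ with spin $k$ flipped, and $\omega_s$ for the corresponding product state. A first layer with $\gamma_1=0$ and $\beta_1=-\pi/4$ prepares the all-up configuration. We call it the vacuum and denote its state by $\omega_0$.

The Ising layers act by

$$
e^{itH_A}X_ie^{-itH_A}=X_ie^{-2itZ_ih_i},\qquad h_i=\sum_{j\ne i}J_{ij}Z_j .\tag{S1}
$$

The sum $h_i$ converges in norm. Each schedule $V$ therefore defines an automorphism $\tau_V(O)=\lim V^\dagger OV$ of the quasi-local algebra. The limit is the same on open chains whose ends recede and on rings with couplings $J_{ij}=\sum_{n\in\mathbb Z}J(|i-j+nN|)$.

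Let $\mathcal R$ be the closure of the states $\omega_0\circ\tau_V$ under convergence of local expectation values. Theorem 1 follows once we show that $\mathcal R$ contains every translation- and reflection-invariant state. All computations below take place on large rings.

### Available Hamiltonians

We first record standard locality estimates [17]. For a translation-invariant operator $T=\sum_Pt_PP$, expanded in Pauli strings of size $|P|$, and for any operator $O$, set

$$
\|T\|_\kappa=\sum_{P\ni0}|t_P|e^{\kappa|P|},\qquad \Delta(O)=\sum_x\max_a\|[O,\sigma_x^a]\| .
$$

For Hermitian $T$ and $\kappa>0$,

$$
\|[T,O]\|\le\|T\|_0\,\Delta(O),\qquad \Delta(e^{itT}Oe^{-itT})\le e^{2|t|\|T\|_\kappa/\kappa}\Delta(O).\tag{S2}
$$

The first bound follows by commuting $O$ through each factor of each string. For the second, write $O(t)=e^{itT}Oe^{-itT}$. The quantity $\|[O(t),\sigma_x^a]\|$ grows at rate at most $\|[O(t),[T,\sigma_x^a]]\|$. Expand in strings, sum over $x$, use $|P|\le e^{\kappa|P|}/\kappa$, and apply Grönwall's inequality.

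If $U$ is generated over a time $t$ by $S(t')$, Duhamel's formula now gives

$$
\|U^\dagger OU-O(t)\|\le|t|\,e^{2|t|\|T\|_\kappa/\kappa}\sup_{t'}\|S(t')-T\|_0\,\Delta(O).\tag{S3}
$$

Finally,

$$
\|\mathrm{ad}_S^nT\|_{\kappa/2}\le(n+1)!\,(2/\kappa)^{n+1}(2\|S\|_\kappa)^n\|T\|_\kappa .\tag{S4}
$$

Indeed, in a nonzero nested commutator of strings of total size $k$, each string meets an earlier one. This leaves at most $k$ anchor sites per string, and $k^{n+1}e^{-\kappa k/2}\le(n+1)!(2/\kappa)^{n+1}$.

Call a family of unitaries $U$, indexed by large $N$, *admissible* if two conditions hold uniformly in $N$ and $O$:

- $\Delta(U^\dagger OU)\le C\Delta(O)$ for some constant $C$.
- For each $\epsilon>0$, one schedule $V$ satisfies $\|U^\dagger OU-V^\dagger OV\|\le\epsilon\Delta(O)$.

Products of admissible families are admissible. An admissible family has a limit $\tau_U$, which on each local operator is a norm limit of maps $\tau_V$. Consequently

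$$
\omega\in\mathcal R\ \Longrightarrow\ \omega\circ\tau_U\in\mathcal R .\tag{S5}
$$

Let $\mathfrak g$ consist of the translation-invariant Hermitian families $T$ such that $\sup_N\|T\|_\kappa<\infty$ for some $\kappa>0$ and $e^{-itT}$ is admissible for all real $t$. It contains $H_A$ and $H_B$.

**Lemma 1.** *The set $\mathfrak g$ is a real vector space closed under $i[\cdot,\cdot]$. It contains every uniform $\|\cdot\|_0$-limit $T$ of its elements for which $\sup_N\|T\|_\kappa<\infty$ for some $\kappa>0$.*

*Proof.* The statement on limits follows from (S2) and (S3). The product $(e^{-itS/n}e^{-itT/n})^n$ is generated by $S+e^{-it'S}Te^{it'S}$ with $|t'|\le|t|/n$. By (S4), this generator is within $O(1/n)$ of $S+T$. Hence $S+T\in\mathfrak g$ by (S3).

For small $t$, (S4) also shows that $(e^{itS}Te^{-itS}-T)/t$ lies in $\mathfrak g$ and tends to $i[S,T]$. ∎

### Frequency-selective pulses

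A *window* is a real, compactly supported function in a Gevrey class of order $1/\nu$, for some $1/\alpha<\nu<1$. Its Fourier transform is $O(e^{-c|t|^\nu})$. There are windows with values in $[0,1]$ that equal 1 on any given compact interval and vanish outside any given neighbourhood of it [18]. Sums, affine changes of variable and multiplication by polynomials preserve the class.

**Lemma 2.** *For every window $f$, the operator $F[f]$ defined by $F[f]|s\rangle=\sum_if(s_ih_i)|s^i\rangle$ lies in $\mathfrak g+i\mathfrak g$.*

*Proof.* Write $f(x)=\int\hat f(t)e^{-2itx}dt$. By (S1),

$$F[f]=\int\hat f(t)\,e^{itH_A}H_Be^{-itH_A}\,dt .$$

Expanding (S1) in strings gives

$$
\|e^{itH_A}H_Be^{-itH_A}\|_1\le e^2\prod_j\big(1+e^2\min\{1,2|t|J_{0j}\}\big)\le e^{C(1+|t|^{1/\alpha})}.
$$

Since $\nu>1/\alpha$, the integral converges in this norm. Its Riemann sums converge uniformly in $N$ by (S4), so Lemma 1 applies. ∎

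Define the *detuning* $d_i$ of site $i$ and its counterpart $u_i$ by

$$
d_i=\sum_{j\ne i,\ j\ \mathrm{down}}J_{ij},\qquad u_i=\sum_{j\ne i,\ j\ \mathrm{up}}J_{ij}.
$$

Neither depends on spin $i$. On a ring we add the constant $\zeta N^{-\alpha}$ to both, so that $h_i=2\zeta-2d_i=2u_i-2\zeta$. The ring detunings then differ by $O(N^{-\alpha})$ from those of the periodically repeated configuration on $\mathbb Z$. Every resonance condition below has a positive margin, so this difference is immaterial.

For a window $g$, take $f(x)=g(\zeta-x/2)$ and set $F_g^+=F[f]$ and $F_g^-=(F_g^+)^\dagger$. Whenever $g(u_i)=0$ for all $i$,

$$
F_g^+|s\rangle=\sum_{i\ \mathrm{up}}g(d_i)|s^i\rangle,\qquad F_g^-|s\rangle=\sum_{i\ \mathrm{down}}g(d_i)|s^i\rangle .\tag{S6}
$$

## Growing a periodic pattern

Fix an integer $m\ge5$ with $J(2)+2\zeta J(m/2)<1$, an integer $w\ge m$, and a period $\ell=2w+2km$ with an integer $k\ge1$. The *crystal* is the configuration

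$$
\Lambda=\{x:\ \mathrm{dist}(x,\ell\mathbb Z)\in\{w,w+m,w+2m,\dots\}\}.
$$

Its down spins have spacing $m$, except for a *hole* $|x-n\ell|<w$ in each period. It is reflection symmetric. By the choice of $m$, none of its detunings equals 1. Let $\bar\omega_\Lambda$ be the average of $\omega_\Lambda$ over translations.

**Proposition.** $\bar\omega_\Lambda\in\mathcal R$.

In this section the down spins are always single or in adjacent pairs, with distinct groups at least five sites apart. Hence $u_i\ge1+2^{-\alpha}$. All windows are supported below this value, so (S6) applies.

### Isolating one transition

Different sites may have exactly the same detuning. We remove such coincidences with the weak field of a distant down spin, called a *helper*.

Let $\mathcal V$ be the set of all detunings that occur in $\Lambda$, in the half-crystals $\Lambda\cap(-\infty,a)$ and $\Lambda\cap[a,\infty)$, around a single down spin, and around an adjacent pair. Up to translation these are finitely many configurations. Along each residue class modulo $\ell$, as $|i|\to\infty$, their detunings tend to zero or approach a value of $\Lambda$ from below. Therefore:

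$$
\text{for each } v>0 \text{ there is } \delta>0 \text{ with } \mathcal V\cap(v,v+\delta)=\varnothing .\tag{S7}
$$

This remains true if we add the detunings of finitely many finite configurations.

**Lemma 3.** *Let $C$ be a finite nonempty configuration. Let $S$ be a left half-crystal, or a finite configuration with $|S|>|C|$. Let $x$ be a site at a fixed position relative to one of these two sets, and suppose that this set alone gives $x$ a detuning $v>0$. For all large $D$, the detuning $d^*$ of $x$ in $S\cup(C+D)$ is at positive distance from $\mathcal V$ and from the set of detunings of all other sites.*

*Proof.* Consider zone I, $j\le\rho$, and zone II, $|j-D|\le\rho$. Choose $\rho$, independently of $D$, so that zone I contains $S$, zone II contains $C+D$, and $x$ lies in the zone of its set. Require also that each set contributes less than $v/3$ outside its zone. Sites in neither zone then have detuning below $2v/3$.

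Within a zone, split each detuning into an *own* part from the set in that zone and a *stray* part from the other set. The own parts do not depend on $D$. The stray parts are positive and tend to zero uniformly as $D\to\infty$. They increase strictly with $j$ in zone I and decrease strictly with $j$ in zone II.

For large $D$, every stray part in zone II exceeds every stray part in zone I. Indeed, those in zone I are at most $(|C|+o(1))D^{-\alpha}$. Those in zone II are $(|S|+o(1))D^{-\alpha}$ for finite $S$, and of order $D^{1-\alpha}$ for a half-crystal. So the stray parts are strictly ordered, in an order independent of $D$, and only finitely many exceed that of $x$.

Choose $\delta$ in (S7) to cover all own parts as well as $\mathcal V$. For large $D$ we have $v<d^*<v+\delta/2$, which separates $d^*$ from $\mathcal V$. The other sites fall into four cases.

- A site with own part above $v$ has detuning at least $v+\delta$.
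- A site with own part at most $v$ and a smaller stray part lies below $d^*$, by at least the gap to the next smaller stray part.
- A site with own part equal to $v$ and a larger stray part lies above $d^*$. There are finitely many such sites.
- The finitely many remaining sites have own part strictly below $v$. Their detunings stay below $v$ for large $D$.

In each case the distance from $d^*$ is bounded below by a positive number. ∎

The first helper must be placed without assistance.

**Lemma 4.** *There are arbitrarily large integers $D'$ such that, in the configuration $\{-D',0,1\}$, only the site $-D'$ has detuning $J(D')+J(D'+1)$.*

*Proof.* The pair, and the sites between it and the helper, have larger detunings. A coincidence at distance $y$ beyond the helper, or at distance $y$ beyond the pair, requires respectively

$$
\begin{aligned}
J(y)+J(y+D')+J(y+D'+1)&=J(D')+J(D'+1),\\
J(y)+J(y+1)+J(y+D'+1)&=J(D')+J(D'+1).
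\end{aligned}
$$

Each equation has one positive real root. Rescale $y$ by $D'$ and apply the implicit function theorem in $1/D'$. The roots are $y_i=\xi_iD'+c_i+O(1/D')$, where

$$
\xi_1^{-\alpha}+2(1+\xi_1)^{-\alpha}=2,\qquad 2\xi_2^{-\alpha}+(1+\xi_2)^{-\alpha}=2 .
$$

Evaluating at the endpoints gives $1/2<\xi_1<1$ and $1<\xi_2<2$. None of $\xi_1$, $2\xi_1$ and $\xi_2$ is an integer. So large values of $D'$ with integer $y_1$ are at least three apart, and those with integer $y_2$ are at least two apart. Together they have upper density at most $5/6$. ∎

### Nucleation

We now create pairs of down spins at mutual distance at least $R$, with density of order $1/R$.

Let $g_1$ equal 1 near $d=1$. Take its support narrow enough to miss $[0,6/7]$, $[1+2^{-\alpha},\infty)$ and the detunings of $\Lambda$. Let $g_R(d)=g_0(R^\alpha d)$, where $0\le g_0\le1$ is a fixed window equal to 1 on $[-1/2,1/2]$ and supported in $(-1,1)$. Define

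$$
A^+=[F^+_{g_1},F^+_{g_R}],\qquad A=\tfrac12(A^++A^{+\dagger})\in\mathfrak g .
$$

Call a configuration *seeded* if it consists of adjacent pairs at mutual distance at least $R$. For large $R$, its down spins have $d=1+O(R^{-\alpha})$. Its up spins have $d\ge1+2^{-\alpha}$ or $d<6/7$. So $F^+_{g_1}$ and $F^-_{g_R}$ annihilate it.

It follows that $A^+$ acts as $F^+_{g_1}F^+_{g_R}$. It flips a spin farther than $R$ from all down spins, and then one of that spin's neighbours. The adjoint reverses this process. The span of seeded configurations is invariant, and on it

$$
A=\sum_xa_xT_x,\qquad a_x=\tfrac12\big[g_R(d_x)+g_R(d_{x+1})\big].
$$

Here $T_x$ toggles the pair $\{x,x+1\}$, and the detunings are those due to the other pairs.

Regard the pair occupations $n_x$ as two-level variables, with $a_x=0$ if another pair is closer than $R$. Changing $n_y$ changes $a_x$ by at most $\epsilon_{xy}=C\min\{1,(R/|x-y|)^\alpha\}$, and $\sum_y\epsilon_{xy}=O(R)$. In particular, $a_x\ge1-\sum_y\epsilon_{xy}n_y$.

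Let $\psi$ be the vacuum evolved under $A$ for time $t\ge0$. Since $0\le a_x\le1$, the norm $\|n_x\psi\|$ grows at rate at most 1. For $x\ne y$, the norm $\|n_xn_y\psi\|$ grows at rate at most $\|n_x\psi\|+\|n_y\psi\|$. Hence

$$\|n_x\psi\|\le t,\qquad \|n_xn_y\psi\|\le t^2 .$$

Next,

$$
\frac{d^2\langle n_0\rangle}{dt^2}=2\langle a_0^2(1-2n_0)\rangle-\sum_{y\ne0}\big\langle[a_yT_y,\,a_0[T_0,n_0]]\big\rangle .
$$

The term indexed by $y$ toggles both $0$ and $y$, with matrix elements at most $2\epsilon_{0y}$. Its expectation value is therefore at most

$$4\epsilon_{0y}\big(\|n_0n_y\psi\|+\|n_0\psi\|\,\|n_y\psi\|\big)\le8\epsilon_{0y}t^2$$

in modulus. Thus $d^2\langle n_0\rangle/dt^2\ge2-C_1Rt^2$. Stopping at $t^2=1/(C_1R)$ gives

$$
\langle n_0\rangle\ge c/R,\tag{S8}
$$

with $c>0$ independent of $R$ and of large $N$.

### Growth

*The repeating cycle.* Start from $\Lambda\cap(-\infty,a)$, with $a\in\ell\mathbb Z$, and a helper at $a+D$. Flip the sites of $\Lambda\cap[a,a+\ell)$ in increasing order. Then flip $a+D+\ell$, and then $a+D$. This reproduces the starting configuration shifted by $\ell$.

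Each step toggles one target site, whose detuning is the same before and after. Lemma 3 applies to both configurations. In the last two steps the target belongs to the helper's zone, and $v=J(\ell)$.

Fix $D$ large enough for all these finitely many steps, and let $4\mu>0$ be the smallest separation that Lemma 3 provides. For each step choose a window equal to 1 within $\mu$ of $d^*$ and zero beyond $2\mu$.

The actual clusters will be finite. Each consists of a lone down spin, a pair, and a stretch of crystal with its moving helpers, possibly reflected. Call the lone spin, the pair and the two ends of the stretch *features*. The growing end includes its helpers.

Suppose that all features of all clusters are at least $n_0$ apart. Within distance $n_0/2$, each site then sees the ideal configuration associated with its nearest feature. Its detuning differs from the ideal value by $O(n_0^{1-\alpha})$. Fix $n_0$ so that this is less than $\mu$.

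For each step, the window now equals exactly 1 on one target per cluster and exactly 0 on all other sites. This holds whichever of the targets have already been flipped. So $F_g^++F_g^-$ acts on the span of these configurations as the sum of $X$ over the targets. Evolution for time $\pi/2$ performs the step on all clusters.

*Starting the cycle.* Relative to a seed $\{0,1\}$, fix a finite stretch of crystal to its right and a helper ahead of that stretch, with features at least $n_0$ apart. Choose $D'\ge n_0$ as in Lemma 4 and large enough for two further conditions:

- $J(D')+J(D'+1)$ lies below every detuning of $\Lambda$.
- With a lone down spin at $-D'$, the reflected form of Lemma 3 applies before and after each flip needed to write the stretch and its helper one site at a time.

For a bare pair, a narrow window at $J(D')+J(D'+1)$ selects exactly the sites $-D'$ and $D'+1$. After either one flips, Lemma 4 shows that it is the only selected site. Each seed is thus a two-level system with coupling $\sqrt2$. Evolution for time $\pi/(2\sqrt2)$ gives it a lone down spin on its left or right, in superposition.

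Narrow windows then write the stretch and its helper on the opposite side, one site at a time. These finitely many steps have positive margins. Other clusters, at distance at least $R/3$, shift the detunings by $O(R^{1-\alpha})$. So for large $R$ the steps act exactly as described on every cluster.

Finally, repeat the cycle for as long as each cluster remains within $R/3$ of its seed. The constants were chosen in the order $D,\mu,n_0,D'$, and none depends on $R$.

### Filling the chain

Let $\tau_R$ be the limit map of nucleation followed by growth. Every window used vanishes on the detunings of $\Lambda$. On rings whose length is a multiple of $\ell$, all the generators therefore annihilate $|\Lambda\rangle$ and its translates. Hence $\bar\omega_\Lambda\circ\tau_R=\bar\omega_\Lambda$.

Starting instead from the vacuum, each seed produces a stretch of crystal of length $R/3-O(1)$ and a bounded number of features. Growth maps configurations with different numbers of seeds to orthogonal subspaces, so (S8) also bounds the expected density of stretches. There is at most one seed per $R$ sites.

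Consider a fixed interval longer than $\ell$. With probability $1-O(1/R)$ it shows the vacuum or a translate of $\Lambda$. With probability at least $c/3-O(1/R)$ it shows a translate of $\Lambda$.

Let $\omega'$ be a limit of $\omega_0\circ\tau_R$ along a subsequence $R\to\infty$. In $\omega'$, every interval shows one of these $\ell+1$ patterns with probability one. A local operator has no matrix elements between distinct patterns on a sufficiently long interval, because they differ outside its support. By translation invariance,

$$
\omega'=(1-q)\,\omega_0+q\,\bar\omega_\Lambda,\qquad q\ge c/3 .
$$

By (S5), the set of $x\in[0,1]$ for which $(1-x)\omega_0+x\bar\omega_\Lambda\in\mathcal R$ is preserved by $x\mapsto x+(1-x)q$. This set is closed and contains 0, so it contains 1. The Proposition follows. ∎

## Addressing individual qubits

### Choosing the crystal

Fix $m$ as above and set $\lambda_0=J(2m)$. Let $d_i^\infty$ be the detunings in the single-hole configuration $\{\pm(w+km):k\ge0\}$. Choose $w\ge m$ so large that $d_0^\infty<\lambda_0$.

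The set

$$
\mathcal W=\{d_i^\infty+t:\ |i|<w,\ \ t\in\{0,\pm J(1),\pm J(2),\dots\}\}
$$

is closed and countable. We can therefore choose $\lambda$ and $\mu'>0$ so that $[\lambda-3\mu',\lambda+3\mu']$ lies in $(d_0^\infty,\lambda_0)$ and misses $\mathcal W$.

Choose $L>w$ so large that $4w\zeta J(L-w)<J(w)$. Require also that all spins at distance at least $L$ from the centre of a hole together contribute less than $\mu'$ to any detuning in it. Take an allowed period $\ell>4L$.

Between two down spins of $\Lambda$ at distance $m$, the $m-3$ sites adjacent to neither form a *block*. Blocks at distance at least $L$ from $(\ell/2)\mathbb Z$ hold *data*. A configuration is *good* if it agrees with $\Lambda$ on all other sites.

Three facts hold for a good configuration, and also after any one spin is flipped.

1. Outside the holes, $d_i\ge\lambda_0$. Each such site has two other down spins of $\Lambda$ within distance $2m$.
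2. Everywhere, $u_i\ge\lambda_0$, even after a second flip. Each site has three other non-data up spins within distance $2m$.
3. Inside the holes, $|d_i-\lambda|>2\mu'$, by the choice of $\mathcal W$ and $L$.

Let $\theta$ be a window equal to 1 on $[0,\lambda-\mu']$ and zero above $\lambda+\mu'$. On all these configurations (S6) applies and $\theta(d_i)\in\{0,1\}$. Put $\Sigma(s)=\{i:\theta(d_i)=1\}$.

For good $s$, this is a fixed set $\Sigma$ of hole sites. It is periodic and reflection symmetric, and it contains the centres of the holes. Flipping one data spin does not change it.

### An effective field gradient

For a data site $j$, let $[j]=\{j,-j\}+\ell\mathbb Z$. Write $X_{[j]}=\sum_{k\in[j]}X_k$, and define $Y_{[j]}$ in the same way.

**Lemma 5.** *On large rings whose length is a multiple of $\ell$, there are elements of $\mathfrak g$ that act on the span of good configurations exactly as $X_{[j]}$ and $Y_{[j]}$.*

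*Proof.* Let $\phi(d)=d\,\theta(d)$. Define the following elements of $\mathfrak g$:

$$
\begin{aligned}
M_1&=H_B-F_\theta^+-F_\theta^-,\\
K&=[F_\theta^-,F_\theta^+],\\
G&=\tfrac12\big([F_\theta^-,F_\phi^+]+[F_\phi^-,F_\theta^+]\big).
\end{aligned}
$$

For good $s$, we have $M_1|s\rangle=\sum_{k\notin\Sigma}|s^k\rangle$.

Let $s'$ be $s$ or one of these $s^k$. No down spin of $s'$ lies in the window, so $F_\theta^-$ and $F_\phi^-$ annihilate $|s'\rangle$. Turning one more spin down only raises the other detunings. That spin is therefore the only one that can be turned back up. Hence

$$
K|s'\rangle=|\Sigma(s')|\,|s'\rangle,\qquad G|s'\rangle=\Big(\sum_{i\in\Sigma(s')}d_i\Big)|s'\rangle .\tag{S9}
$$

A single flip shifts all other detunings in the same direction, and it can change $\Sigma$ in at most one hole. Thus $|\Sigma(s^k)|-|\Sigma|$ is an integer of modulus less than $2w$. It vanishes exactly when $\Sigma(s^k)=\Sigma$. Consequently

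$$
M_2=\prod_{n=1}^{2w}\Big(1-\frac{\mathrm{ad}_K^2}{n^2}\Big)M_1\in\mathfrak g
$$

retains, with amplitude one, precisely those flips of $M_1$ that preserve $\Sigma$. These include all data flips.

By (S9), each retained flip changes the eigenvalue of $G$ by $s_kb_k$, where

$$
b_k=\sum_{i\in\Sigma}J(|i-k|).
$$

Here $\Sigma$ is extended periodically to $\mathbb Z$. These numbers are independent of the data and of $N$, and they take finitely many values.

Between consecutive holes, $b_k$ is strictly convex and symmetric about the midpoint. It is therefore strictly decreasing on $[w,\ell/2]$. Inside a hole, $b_k>J(w)$. At a data site, $b_j\le4w\zeta J(L-w)<J(w)$. Thus $b_k=b_j$ exactly when $k\in[j]$.

Choose an even real polynomial $Q$ with $Q(b_j)=1$ that vanishes at all the other values $b_k$. Then $M_3=Q(\mathrm{ad}_G)M_2$ belongs to $\mathfrak g$ and acts as $X_{[j]}$. The element $i[G,M_3]/b_j$ acts as $Y_{[j]}$. ∎

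### Proof of Theorem 1

The operators of Lemma 5 preserve the good subspace, as does $H_A$. They give arbitrary single-qubit gates on each class $[j]$. For neighbouring sites in a data block, $\mathfrak g$ also contains an element that acts as

$$
-\tfrac14\big[X_{[j]},[X_{[j+1]},H_A]\big]=\sum_{k\in[j],\ k'\in[j+1]}J_{kk'}Y_kY_{k'} .
$$

This is a nearest-neighbour coupling in the block and in each of its translates and mirror images. The remainder couples sites at least $2L$ apart, with total strength $O(L^{-\alpha})$ per site.

Single-qubit gates and nearest-neighbour $YY$ gates prepare any pure state of a block, with a total interaction time bounded in terms of $m$ alone. Without the remainder, a block observable stays inside its block. Duhamel's formula therefore bounds the error in the reduced state of each block by $C_mL^{-\alpha}$, uniformly in $\ell$. Gates directed at other classes of blocks act on disjoint sites and do not affect this state.

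So one admissible family takes $\omega_\Lambda$ to a state with any prescribed pure state on each data block in $(0,\ell/2)$, up to this error. The other data blocks hold the translates and mirror images.

Let $\sum_ap_a|\varphi_a\rangle\langle\varphi_a|$ be the restriction of $\omega$ to $m-3$ consecutive sites. Assign $|\varphi_a\rangle$ to a fraction $p_a+o(1)$ of the data blocks in $(0,\ell/2)$, where $o(1)\to0$ as $\ell\to\infty$. By reflection invariance of $\omega$, the mirror blocks have the same average state up to $o(1)$.

Apply this family to $\bar\omega_\Lambda$. By the Proposition and (S5), the result lies in $\mathcal R$. An interval of $r$ sites lies within a data block for all but a fraction $O(r/m)+O(L/\ell)$ of its positions. On $r$ sites, the result therefore differs from $\omega$ by at most

$$
O(r/m)+C_mL^{-\alpha}+O(L/\ell)+o(1).
$$

Choose $m$ large, then $L$, then $\ell$. Since $\mathcal R$ is closed, $\omega\in\mathcal R$.

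Hence one schedule approximates $\omega$ within $\epsilon/2$ on $r$ sites of the infinite chain. By the norm convergence following (S1), the same schedule has error at most $\epsilon$ on every open chain, at distance at least some $n_*$ from its ends. ∎

## Starting from the ground state of the mixer

We now prove Theorem 3. For $\alpha\ge2.2$,

$$\zeta\le1+2^{-2.2}+3^{-2.2}+4^{-2.2}+\int_{4.5}^\infty x^{-2.2}dx<\tfrac32 .$$

So $s_ih_i$ differs from $s_i(s_{i-1}+s_{i+1})\in\{0,\pm2\}$ by at most $2(\zeta-1)<1$. Apply Lemma 2 with windows that are constant on the three resulting disjoint intervals. This shows that $\mathfrak g$ contains

$$
\sum_iY_i(Z_{i-1}+Z_{i+1})\qquad\text{and}\qquad A_2=\sum_iZ_{i-1}X_iZ_{i+1}.
$$

Put $A_0=-H_B$ and $A_1=\sum_iZ_iZ_{i+1}$. On an even ring, the Jordan–Wigner transformation represents the even-parity sector with one pseudospin $\vec\tau_k$ for each momentum $0<k<\pi$ [4, 5]. In this representation,

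$$
A_n=2\sum_k(\cos nk\,\tau_k^z+\sin nk\,\tau_k^x),\qquad n=0,1,2,
$$

and the initial state has every $\tau_k^z=-1$.

Let $G_n=\sum_k\sin nk\,\tau_k^y$. The first operator obtained above is proportional to $G_1$. Moreover,

$$[A_0,A_2]\propto G_2,\qquad [A_0,[A_2,G_n]]\propto G_{n+2}+G_{n-2}.$$

Thus every $G_n$ is available in this sector. We can rotate pseudospin $k$ about $\tau^y$ by any finite sine series $\vartheta(k)$. As $N\to\infty$, this gives

$$
\langle Z_0Z_1\rangle=-\frac1\pi\int_0^\pi\cos\big(\vartheta(k)-k\big)\,dk .
$$

Let $\vartheta(k)\to k-\pi$ in $L^2(0,\pi)$. The closure of the reachable states then contains a translation- and spin-flip-invariant state with $\langle Z_0Z_1\rangle=1$. This state is the equal mixture of the all-up and all-down configurations.

Every schedule commutes with the spin flip. A schedule that takes the all-up state close to a flip-invariant $\omega$ therefore does the same to the all-down state, and so to their mixture. This proves the stated form of Theorem 1. Since $H$ is flip invariant, the state used in the proof of Theorem 2 can be symmetrized under the flip, which gives the energy statement. ∎
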